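\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
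\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[L\'evy--Khinchin--It\^o decomposition on abelian semigroups]
{L\'evy--Khinchin--It\^o decomposition on arbitrary abelian semigroups
with application to LePage series of strictly stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A convolution semigroup is a family of probability measures with
  $\mu_s*\mu_t=\mu_{s+t}$. It is shown that every such family on a
  standard Borel abelian semigroup is the image, under almost
  everywhere additive maps, of a sequence of Brownian motions, a
  Poisson random measure and the Haar measure of a compact abelian
  group. No topology, cancellation law or characters are assumed. If
  the carrier space has a complete separable metric that translations
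  do not expand, and $\mu_t$ concentrates at the neutral element as
  $t\downarrow0$, then this representation becomes a L\'evy--It\^o
  decomposition within the space itself. It follows that Khinchin's
  theorem on null arrays and the L\'evy--Khinchin representation hold
  for laws without idempotent factors on every abelian Polish group. It
  also follows that every strictly stable random element of a convex
  cone with such a metric and a continuous contracting scaling has a
  L\'evy measure on the cone, and is the sum of a Gaussian element and
  a centred LePage series.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A process with stationary independent increments in Euclidean space is
made of a drift, a Brownian motion and a Poisson random measure. On a
compact group a Haar measure may also appear. Such processes make sense
in any abelian semigroup, and the basic structural question is whether
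any other ingredient can occur. None does in locally compact abelian
groups \cite{prv}, Hilbert and Banach spaces \cite{ag,par} or function
spaces \cite{ros}, and there is an analytic theory for semigroups with
enough semicharacters \cite{bcr,dmz}. These results rest on a Fourier
or Laplace transform. Many natural spaces have no transform that
determines the law. Two examples are the compact sets under Minkowski
addition and the spaces $L^p[0,1]$ with $p<1$.

The same obstacle arises for strictly stable laws on convex cones.
Davydov, Molchanov and Zuyev \cite{dmz} studied when such a law is that
of a \emph{LePage series} $\sum_i\Gamma_i^{-1/\alpha}\eps_i$, as in the
Euclidean case \cite{lwz}, and identified the key difficulty as showing
that the L\'evy measure lives on the cone itself. Evans and Molchanov
\cite{em} proved a general polar decomposition of homogeneous measures.
They deduced the LePage form for stable laws that are \emph{assumed} to
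have a L\'evy measure on the cone, in cones with a countable separating
family of suitably regular characters and a measurable transversal.

We answer the structural question for all standard Borel abelian
semigroups: Brownian motion, Poisson random measures and Haar measures
are the only sources of randomness. The closest earlier result known to
us is due to Tsirelson \cite{ts98}. He proved that a process with
stationary independent increments and \emph{continuous paths} in an
abelian Polish \emph{group} generates a white noise, and that it is
Gaussian if the group is a metric linear space; see \cite{bi} for
Gaussian series in such spaces. Commutativity is essential, since flows
in noncommutative semigroups can generate noises that have no Gaussian
or Poisson part at all \cite[Sec.~7]{ts04}.

Section~\ref{sec:symmetric} provides the substitute for characters.
Theorem~\ref{thr:units} states that the permutation invariant vectors
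in a product system of Hilbert spaces are spanned by factorisable ones.
The setting comes from Araki and Woods \cite{aw} and Arveson
\cite{arv}, its use in probability from Feldman \cite{fel}, and the
method of spectral random sets from Tsirelson \cite{ts98,ts04}. To
produce factorisable vectors without any continuity hypothesis we use
the product test of quantum information theory \cite{hm,sw}.

Section~\ref{sec:decomposition} contains the main result,
Theorem~\ref{thr:main}. In Section~\ref{sec:metric} we derive from it a
L\'evy--It\^o decomposition in complete metric semigroups
(Theorem~\ref{thr:levy-ito}) and describe the limits of null arrays in
all abelian Polish groups (Theorem~\ref{thr:groups}). The infinite
divisibility of such limits was known for locally compact abelian
groups and for Banach spaces, see \cite{prv,ruz}.

Section~\ref{sec:stable} establishes the LePage representation in
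complete metric cones, with no hypothesis on characters, transversals
or the existence of a L\'evy measure. Section~\ref{sec:examples} gives
applications, and shows that the series representations can fail
without completeness.

\section{Symmetric vectors in product systems}
\label{sec:symmetric}

\begin{notation}
  Let $\bD$ be the set of positive dyadic rationals. A \emph{cell of
  level $n$} is an interval $[i2^{-n},(i+1)2^{-n})$ with integers
  $i,n\geq0$. An \emph{elementary set} is a finite union $A$ of cells,
  and $|A|$ is its length. When subdividing $[0,t)$, $t\in\bD$, we only
  use levels $n$ for which $2^nt$ is an integer.
\end{notation}

\begin{definition}
  A \emph{product system} is a family $(\cH_t)_{t\in\bD}$ of separable
  complex Hilbert spaces with associative unitary identifications
  $\cH_s\otimes\cH_t=\cH_{s+t}$. Thus $\cH_t$ is a tensor product of
  copies of $\cH_{2^{-n}}$ indexed by the cells of level $n$ in
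  $[0,t)$. A simple tensor for this decomposition is a \emph{product
  vector of level $n$}. A vector is \emph{symmetric} if, at every
  level, it is invariant under all permutations of the cells. The
  symmetric vectors form a closed subspace $\cS_t$ of $\cH_t$. A
  \emph{unit} is a family of nonzero vectors $u_t\in\cH_t$ with
  $u_{s+t}=u_s\otimes u_t$.
\end{definition}

Clearly $u_t\in\cS_t$ for each unit $u$, and
$\cS_{s+t}\subseteq\cS_s\otimes\cH_t$. Let $\cN_t$ be the space of
those $f\in\cS_t$ that are orthogonal to $u_t$ for every unit $u$. Our
aim is to show that $\cN_t=\{0\}$.

\begin{lemma}
  \label{lemma:limit}
  Let $f\in\cS_t$ and $c>0$. Suppose that for all large $n$ there is a
  product vector $v$ of level $n$ with $\|v\|\leq1$ and
  $|\langle f,v\rangle|\geq c$. Then $f\notin\cN_t$.
\end{lemma}
\begin{proof}
  By a theorem of Banach \cite{ban} (see also \cite[Ch.~1]{din}), the
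  norm of a symmetric multilinear form on a Hilbert space equals the
  supremum of its modulus over tuples $(w,\dots,w)$ with $\|w\|\leq1$.
  So there are $w_n\in\cH_{2^{-n}}$ with $\|w_n\|\leq1$ and
  $|\langle f,w_n^{\otimes2^nt}\rangle|\geq c/2$. Along a subsequence,
  $w_n^{\otimes2^ns}$ has a weak limit $u_s$ for every $s\in\bD$. The
  tensor product of two weakly convergent sequences converges weakly to
  the tensor product of the limits, so $u_{r+s}=u_r\otimes u_s$. Since
  $|\langle f,u_t\rangle|\geq c/2$, none of the $u_s$ vanishes, and $u$
  is a unit.
\end{proof}

Given a unit $u$ and a cell $I\subseteq[0,t)$, let $P_I$ be the
orthogonal projection of $\cH_t$ onto the vectors that have $u_{|I|}$
as a tensor factor at $I$.

\begin{lemma}
  \label{lemma:local}
  If $f\in\cN_t$, then $P_If=0$ for every unit $u$ and every cell
  $I\subseteq[0,t)$.
\end{lemma}
\begin{proof}
  Suppose that $P_If\neq0$, and normalise so that $\|f\|=1$ and
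  $\|u_s\|=1$ for all $s$. The projections $P_J$ commute. Their joint
  spectral measure at $f$ is the law of a random labelling of the cells
  as \emph{vacant} ($P_J=1$) or \emph{occupied} ($P_J=0$). A cell is
  vacant exactly when both of its halves are, so the number $k_n$ of
  occupied cells of level $n$ is nondecreasing. By symmetry, given
  $k_n$ these cells form a uniform random subset, whence
  \[
    0<\|P_If\|^2\leq\bE(1-|I|/t)^{k_n}
  \]
  for all large $n$. Thus $\sup_nk_n<\infty$ with positive probability.

  Consequently there are a level $n$ and a family $\cC$ of cells of
  that level for which the following event has positive probability:
  the cells of level $n$ outside $\cC$ are vacant, and each $J\in\cC$
  contains exactly one occupied cell of every level $l\geq n$. The
  spectral projection of this event is a tensor product over the cells
  of level $n$. Its range therefore contains a vector
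  $v=\bigotimes_Jv_J$ with $\|v_J\|=1$ and $\langle f,v\rangle\neq0$.

  We may take $v_J=u_{2^{-n}}$ for $J\notin\cC$. For $J\in\cC$ and
  $l\geq n$, the vector $v_J$ is the coefficient of $z$ in
  \[
    v_J(z):=\bigotimes_{J'\subseteq J}(u_{2^{-l}}+zh_{J'}),
  \]
  where $J'$ runs over cells of level $l$, the vectors $h_{J'}$ are
  orthogonal to $u_{2^{-l}}$, and $\sum_{J'}\|h_{J'}\|^2=1$. So $v_J$
  is the average of $\bar zv_J(z)$ over the unit circle, on which
  $\|v_J(z)\|^2\leq e$. Hence, for every $l\geq n$, the vector $v$ is
  an average of product vectors of level $l$ with squared norms at most
  $e^{\#\cC}$. Lemma~\ref{lemma:limit} gives $f\notin\cN_t$, a
  contradiction.
\end{proof}

For an elementary set $A\subseteq[0,t)$, let $T_A$ be the operator on
$\cH_t\otimes\cH_t$ that exchanges the factors over $A$ between the two
copies. These are self-adjoint unitaries with
$T_AT_B=T_{A\triangle B}$. If $f=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$
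is the Schmidt decomposition of $f\in\cH_t$ with respect to $A$ and its
complement, then
\begin{equation}
  \label{eq:purity}
  \langle T_A(f\otimes f),f\otimes f\rangle=\sum_i\lambda_i^2.
\end{equation}

The next result is the product test of Harrow and Montanaro \cite{hm},
with the bound of Soleimanifar and Wright \cite{sw}. It is proved there
in finite dimensions, and extends to arbitrary Hilbert spaces because
both sides are continuous in $f$.

\begin{proposition}
  \label{prop:test}
  Let $f$ be a vector of norm one in a tensor product of $N$ Hilbert
  spaces, and let $\omega$ be the supremum of $|\langle f,v\rangle|^2$
  over simple tensors $v$ of norm one. With $T_A$ exchanging the
  factors indexed by $A$,
  \[
    2^{-N}\sum_{A\subseteq\{1,\dots,N\}}
    \langle T_A(f\otimes f),f\otimes f\rangle\leq\frac{2+\omega^2}{3}.
  \]
\end{proposition}

\begin{lemma}
  \label{lemma:Q}
  There is an orthogonal projection $Q$ on $\cS_t\otimes\cS_t$ with the
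  following properties.
  \begin{itemize}
  \item[i)] For $F\in\cS_t\otimes\cS_t$, $T_AF\to QF$ weakly as
    $0<|A|\to0$.
  \item[ii)] $Q(f\otimes f)\neq0$ for all nonzero $f\in\cS_t$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $F\in\cS_t\otimes\cS_t$ have norm one. The joint spectral measure
  of the $T_A$ at $F$ is the law of random signs $\sigma(A)$ with
  $\sigma(A\triangle B)=\sigma(A)\sigma(B)$. This law is invariant
  under permutations of cells. Call a cell $J$ \emph{odd} if
  $\sigma(J)=-1$. An odd cell has exactly one odd half, so the number
  $k_n$ of odd cells of level $n$ increases to a limit $k\leq\infty$,
  which is unchanged by permutations. Let $Q$ be the spectral
  projection of $\{k<\infty\}$ on $\cH_t\otimes\cH_t$. We claim that,
  for $a:=|A|/t\in(0,1)$,
  \begin{equation}
    \label{eq:signs}
    \bE[\sigma(A);k<\infty]=\bE[(1-2a)^k;k<\infty],\qquad
    \bE[\sigma(A);k=\infty]=0.
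  \end{equation}

  Given $k$ and $k_n$, the odd cells of level $n$ form a uniform random
  subset. Letting $n\to\infty$ gives the first identity. For the
  second, take $n$ large and put $b:=2\min(a,1-a)$. After a permutation
  of level $n+1$ we may assume that a fraction $b$ of the cells of
  level $n$ are \emph{split}, meaning that exactly one of their halves
  lies in $A$. On the event that $J$ is the first odd split cell,
  exchanging the halves of $J$ preserves that event and reverses
  $\sigma(A)$. Only the event that no split cell is odd can therefore
  contribute, and
  \[
    |\bE[\sigma(A);k=\infty]|\leq\bE[(1-b)^{k_n};k=\infty]\to0.
  \]

  The first identity in \eqref{eq:signs} shows that $T_AQF\to QF$ in
  norm as $|A|\to0$. The second shows that the vectors $T_A(F-QF)$ with
  $|A|<t/2$ are pairwise orthogonal. This proves the convergence in
  (i). A transposition of two small cells, acting on just one copy of
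  $\cH_t$, commutes with $T_A$ when $A$ lies in a third cell. It
  therefore fixes $QF$, and so $QF\in\cS_t\otimes\cS_t$.

  For (ii), take $F=f\otimes f$ and $a=1/2$. Comparing
  \eqref{eq:purity} with \eqref{eq:signs} gives $\bP\{k=0\}>0$.
\end{proof}

\begin{theorem}
  \label{thr:units}
  In every product system, $\cS_t$ is the closed linear span of the
  vectors $u_t$, where $u$ runs over the units.
\end{theorem}
\begin{proof}
  Suppose that $\cN:=\cN_t\neq\{0\}$.

  \textsl{Step 1: $Q$ preserves $\cN\otimes\cN$.} Let $f,f'\in\cN$,
  $h\in\cS_t$, and let $u$ be a unit. If the cell $I$ is disjoint from
  $A$, then $T_A(u_t\otimes h)$ lies in the range of $P_I\otimes1$, and
  so is orthogonal to $f\otimes f'$ by Lemma~\ref{lemma:local}. Hence
  $Q(f\otimes f')$ is orthogonal to $u_t\otimes h$, and likewise to
  $h\otimes u_t$. From now on $Q$ is restricted to $\cN\otimes\cN$,
  where it is nonzero by Lemma~\ref{lemma:Q}(ii).

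  \textsl{Step 2: $Q(f\otimes f)=f\otimes f$ for some $f\in\cN$ of norm
  one.} Let $Q^{ij}$ and $T_A^{ij}$ act on the copies $i$ and $j$ of a
  triple tensor product. For disjoint $A,B$ and
  $F,F'\in\cN^{\otimes3}$,
  \[
    \langle T_A^{12}F,T_B^{13}F'\rangle
    =\langle T_B^{13}F,T_A^{12}F'\rangle.
  \]
  Shrinking first $A$ and then $B$ shows that $Q^{12}$ and $Q^{13}$
  commute. If both fix $F$, then $T_A^{12}F$ and $T_A^{13}F$ tend to
  $F$ weakly, hence in norm. The same then holds for
  $T_A^{23}F=T_A^{12}T_A^{13}T_A^{12}F$. Thus
  \begin{equation}
    \label{eq:transitive}
    Q^{12}Q^{13}=Q^{13}Q^{12}\leq Q^{23}.
  \end{equation}

  For $h,h'\in\cN$, define an operator $M_{h,h'}$ on $\cN$ by
  $\langle M_{h,h'}x,y\rangle=\langle Q(x\otimes h),y\otimes h'\rangle$.
  This family is closed under adjoints, and is commutative by
  \eqref{eq:transitive}. The spectral theorem identifies $\cN$ with
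  $L^2(\Lambda)$, for a probability space $\Lambda$, so that all
  $M_{h,h'}$ become multiplication operators. Then $Q$, acting on
  $L^2(\Lambda^2)$, commutes with multiplication by bounded functions
  of the first variable. It also commutes with the flip $T_{[0,t)}$,
  and hence with multiplication by bounded functions of the second
  variable. So $Q$ is multiplication by the indicator of a set
  $R\subseteq\Lambda^2$ of positive measure. By \eqref{eq:transitive},
  $\one_R(x,y)\one_R(x,z)\leq\one_R(y,z)$ almost everywhere. By
  Fubini's theorem, some section $R_x$ has positive measure and
  satisfies $R_x\times R_x\subseteq R$ up to a null set. Let $f$ be its
  normalised indicator.

  \textsl{Step 3: the product test.} By Step~2,
  $T_A(f\otimes f)\to f\otimes f$ as $|A|\to0$. Given $\eta>0$, choose
  a cell $I=[0,s)$ with $s<t$ such that
  $\langle T_A(f\otimes f),f\otimes f\rangle\geq1-\eta$ for all
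  elementary $A\subseteq I$. Consider the Schmidt decomposition of $f$
  in $\cS_s\otimes\cH_{t-s}$, with $\lambda_1$ largest. By
  \eqref{eq:purity}, $\lambda_1\geq1-\eta$, so that
  $\|f-a_1\otimes b_1\|^2\leq2\eta$. For small $\eta$ it follows that
  \[
    \langle T_A(a_1\otimes a_1),a_1\otimes a_1\rangle
    \geq1-\eta-4\sqrt{2\eta}\geq\tfrac34,\qquad A\subseteq I.
  \]
  Proposition~\ref{prop:test} gives $\omega\geq1/2$ for $a_1$ at every
  level. By Lemma~\ref{lemma:limit}, there is a unit $u$ with
  $\langle a_1,u_s\rangle\neq0$. Then
  $\langle f,u_s\otimes b_1\rangle\neq0$, which contradicts
  Lemma~\ref{lemma:local}.
\end{proof}

\section{Decomposition of convolution semigroups}
\label{sec:decomposition}

\begin{definition}
  A \emph{Borel semigroup} is an abelian semigroup $\bK$ that is a
  standard Borel space with jointly measurable addition. A
  \emph{convolution semigroup} on $\bK$ is a family of probability
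  measures $(\mu_t)_{t\in\bD}$ with $\mu_s*\mu_t=\mu_{s+t}$.
\end{definition}

No regularity in $t$ is required. A family indexed by all $t>0$ can be
restricted to any set $a\bD$ with $a>0$.

\begin{definition}
  Let $(\mu_t)$ and $(\lambda_t)$ be convolution semigroups on $\bK$
  and $\bK_1$. Say that $(\mu_t)$ is an \emph{image} of $(\lambda_t)$
  if there are measurable maps $\Phi_t:\bK_1\to\bK$ that push
  $\lambda_t$ forward to $\mu_t$ and satisfy, for all $s,t\in\bD$,
  \begin{equation}
    \label{eq:additive}
    \Phi_{s+t}(x+y)=\Phi_s(x)+\Phi_t(y)
    \quad\text{for $\lambda_s\otimes\lambda_t$-almost all }(x,y).
  \end{equation}
\end{definition}

\begin{remark}
  \label{rem:image}
  Any maps that satisfy \eqref{eq:additive} carry $(\lambda_t)$ to a
  convolution semigroup, and an image of an image is an image. An
  injective measurable homomorphism has a measurable inverse on its
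  range, so a convolution semigroup is an image of its push-forward by
  such a map.
\end{remark}

\begin{notation}
  \label{not:noise}
  Let $m$ be a $\sigma$-finite measure on a standard Borel space $E$,
  and fix sets $E_l\uparrow E$ of finite measure. Let
  $W=(W^k)_{k\in\bN}$ be independent standard Brownian motions, and let
  $N$ be an independent Poisson process on $\bR_+\times E$ with
  intensity $dt\otimes m$. For $I=[s,t)$ put
  \[
    W_I:=W_t-W_s,\qquad N_I:=N(I\times\cdot),\qquad Z_I:=(W_I,N_I).
  \]
  The subscript $[0,t)$ is always shortened to $t$. Then $Z_I$ belongs
  to the Borel semigroup $\bL$ of pairs formed by an element of
  $\bR^\bN$ and a counting measure that is finite on each $E_l$. The
  laws $\gamma_t$ of $Z_t$ form a convolution semigroup on $\bL$. We
  write $\bT$ for the unit circle and $\omega_\bH$ for the Haar
  probability measure of a compact group $\bH$.
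\end{notation}

\begin{lemma}
  \label{lemma:lift}
  Let $q:\bK_1\to\bK$ be a continuous surjective homomorphism of
  compact metrisable abelian topological semigroups. Every convolution
  semigroup $(\mu_t)$ on $\bK$ is the push-forward by $q$ of a
  convolution semigroup on $\bK_1$. The latter can be chosen to consist
  of point masses if the former does.
\end{lemma}
\begin{proof}
  Lift $\mu_{2^{-n}}$ to a probability measure $\rho_n$ on $\bK_1$,
  taking a point mass when possible. Pass to a subsequence along which
  $\rho_n^{*2^nt}$ converges weakly for each $t\in\bD$. The limits have
  the required properties.
\end{proof}

\begin{proposition}
  \label{prop:torus}
  Every convolution semigroup on a Borel semigroup is an image of a
  convolution semigroup on $\bT^\bN$.
\end{proposition}
\begin{proof}
  By Kolmogorov's extension theorem there are random elements $X_J$,
  indexed by cells, such that those of level $n$ are independent with
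  law $\mu_{2^{-n}}$ and each $X_J$ is the sum of the elements attached
  to the two halves of $J$. Call this the \emph{cell process} of
  $(\mu_t)$, and let $X_t$ be its sum over $[0,t)$. Let $\cH_t$ be the
  $L^2$ space of the variables $X_J$ with $J\subseteq[0,t)$. This is a
  product system, where $f\otimes h$, for $f\in\cH_s$, is the product
  of $f$ and the shift of $h$ by $s$.

  Since addition is commutative, $f(X_t)\in\cS_t$ for every bounded
  measurable $f$. By Theorem~\ref{thr:units} and separability, there is
  a sequence of units $u^j$ whose values span a dense subspace of
  $\cS_t$ for every $t$. Hence $X_t=\Phi_t(u^1_t,u^2_t,\dots)$ almost
  surely for some measurable $\Phi_t$. The laws of the sequences
  $(u^j_t)_j$ form a convolution semigroup on the multiplicative
  semigroup $\bC^\bN$, and the additivity of the cell process gives
  \eqref{eq:additive}.

  It remains to pass from $\bC$ to $\bT$. The map
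  $z\mapsto(z/|z|,|z|^{\imath},|z|^{\imath\sqrt2})$, with
  $0\mapsto(0,0,0)$, is an injective measurable homomorphism of $\bC$
  into $(\bT\cup\{0\})^3$. Multiplication is a continuous homomorphism
  of $\bT\times\{0,1\}$ onto $\bT\cup\{0\}$. By Remark~\ref{rem:image}
  and Lemma~\ref{lemma:lift}, $(\mu_t)$ is thus an image of a
  convolution semigroup on $(\bT\times\{0,1\})^\bN$. Denote its cell
  process by $(\zeta^j_J,\beta^j_J)_j$. Units are nonzero, so
  $\bP\{\beta^j_t=1\}=e^{-r_jt}$ with $r_j<\infty$.

  The number of cells $J\subseteq[0,t)$ of level $n$ with $\beta^j_J=0$
  increases with $n$ to a limit $M^j_t$, whose mean is at most $r_jt$.
  These limits are additive over intervals, and
  $\beta^j_t=\one\{M^j_t=0\}$. So $(\mu_t)$ is an image of the
  convolution semigroup formed by the laws of $(\zeta^j_t,M^j_t)_j$.
  Finally, $M\mapsto e^{\imath M}$ embeds $\bZ_+$ in $\bT$.
\end{proof}

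\begin{theorem}
  \label{thr:main}
  Every convolution semigroup $(\mu_t)$ on a Borel semigroup is an
  image of $(\gamma_t\otimes\omega_\bH)$ for some $(E,m)$ and some
  compact metrisable abelian group $\bH$. That is, there are measurable
  maps $\Phi_t$ such that $\Phi_t(W_t,N_t,U)$ has law $\mu_t$ and
  \begin{multline*}
    \Phi_{s+t}(W_s+W'_t,\,N_s+N'_t,\,U+U')\\
    =\Phi_s(W_s,N_s,U)+\Phi_t(W'_t,N'_t,U')\quad\text{a.s.},
  \end{multline*}
  where $U$ has law $\omega_\bH$ and is independent of $(W,N)$, and the
  primes denote an independent copy.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:torus} we may take $\bK=\bT^\bN$, written
  multiplicatively. For a continuous character $\chi$ we have
  $|\hat\mu_t(\chi)|=|\hat\mu_1(\chi)|^t$. As $t\downarrow0$, the
  positive definite functions $|\hat\mu_t|^2$ converge to the indicator
  of $\Delta:=\{\chi:\hat\mu_1(\chi)\neq0\}$. Hence $\Delta$ is a
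  subgroup of the dual group. The dual is free abelian, so $\Delta$ has
  a finite or countable basis $(\chi_k)_{k\in\Lambda}$. The
  homomorphism $q:=(\chi_k):\bT^\bN\to\bT^\Lambda$ is onto. Let $\bH$
  be its kernel. Each $\mu_t$ is $\bH$-invariant, because $\hat\mu_t$
  vanishes off $\Delta$.

  Put $\vartheta_t:=(\hat\mu_t(\chi_k)/|\hat\mu_t(\chi_k)|)_k$. By
  Lemma~\ref{lemma:lift}, $\vartheta_t=q(b_t)$ with $b_{s+t}=b_sb_t$.
  The push-forwards of $\mu_t$ by $x\mapsto q(x)/\vartheta_t$ form a
  convolution semigroup in which the mean of each coordinate tends to
  $1$ as $t\downarrow0$. They are therefore the marginal laws of a
  L\'evy process in $\bT^\Lambda$. Lifting each coordinate to $\bR$,
  with jumps in $(-\pi,\pi]$, represents this process as
  $e^{\imath L_t}$ for a L\'evy process $L$ in $\bR^\Lambda$.

  Send $\chi_k$ to the $k$th basis vector in the space of finitely
  supported elements of $\bR^\Lambda$. That space is a divisible group,
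  so this homomorphism extends from $\Delta$ to a homomorphism $\ell$
  on the whole dual. The formula
  $\chi(\psi(x))=e^{\imath\langle\ell(\chi),x\rangle}$ defines a
  continuous homomorphism $\psi:\bR^\Lambda\to\bT^\bN$ with
  $q(\psi(x))=e^{\imath x}$. The law of $b_t\psi(L_t)U$ is
  $\bH$-invariant and has the same push-forward by $q$ as $\mu_t$, so
  it equals $\mu_t$.

  Finally, the jumps of $L$ form a Poisson process $N$ with
  $E=\bR^\Lambda\setminus\{0\}$ and $\sigma$-finite $m$. The classical
  L\'evy--It\^o decomposition of finitely many coordinates at a time,
  followed by orthogonalisation of the Brownian parts, gives
  \[
    L^k_t=a_kt+\sum_{l\leq k}\sigma_{kl}W^l_t
    +\lim_{n\to\infty}\int_{|y_k|>1/n}y_k\,(N_t-tm)(dy),
  \]
  with $W$ independent of $N$. So $L_t$ is a function of $Z_t$, and
  these functions satisfy \eqref{eq:additive}.
\end{proof}

A weak continuity condition removes the compact group.

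\begin{proposition}
  \label{prop:no-haar}
  Suppose that the measurable structure of $\bK$ comes from a separable
  metric, that $\bK$ has a neutral element $\neutral$, and that
  $x+y\to x$ as $y\to\neutral$ for each $x$. If
  $\mu_t\to\delta_\neutral$ weakly as $t\downarrow0$, then $(\mu_t)$ is
  an image of $(\gamma_t)$.
\end{proposition}
\begin{proof}
  Let $U,U',U''$ have law $\omega_\bH$ and be independent of each other
  and of $Z$. Almost surely,
  \[
    \Phi_{t+s}(Z_{t+s},U'')=\Phi_t(Z_t,U)+\Phi_s(Z_{[t,t+s)},U''-U).
  \]
  The last term has law $\mu_s$, so the left side converges in
  probability to $\Phi_t(Z_t,U)$ as $s\downarrow0$. By the same
  argument it converges to $\Phi_t(Z_t,U')$. These two elements agree
  almost surely, so $\Phi_t$ is almost everywhere a function of its
  first argument.
\end{proof}

\section{L\'evy--It\^o decomposition on metric semigroups}
\label{sec:metric}

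\begin{assumption}
  \label{assumption:metric}
  The abelian semigroup $\bK$ has a neutral element $\neutral$ and a
  complete separable metric $d$ such that $d(x+z,y+z)\leq d(x,y)$ for
  all $x,y,z\in\bK$.
\end{assumption}

\begin{remark}
  \label{rem:metric}
  Put $\|x\|:=d(x,\neutral)$. Under Assumption~\ref{assumption:metric},
  addition is continuous and
  \begin{equation}
    \label{eq:triangle}
    d(x+y,x)\leq\|y\|,\qquad \|x\|\leq\|x+y\|+\|y\|.
  \end{equation}
  The first inequality is the weaker property called sub-invariance in
  \cite{dmz}. The invertible elements form a complete group
  $\bK^\times$ that acts on $\bK$ by isometries. Every abelian Polish
  group has a complete invariant metric \cite{klee}, and so satisfies
  the assumption.

  Two standard tools will be used. The first is Ottaviani's inequality
  for independent $\xi_i$, whose usual proof needs only
  \eqref{eq:triangle}:
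  \[
    \bP\Bigl\{\max_{l\leq n}\Bigl\|\sum_{i\leq l}\xi_i\Bigr\|>2\eta\Bigr\}
    \min_{l\leq n}\bP\Bigl\{\Bigl\|\sum_{l<i\leq n}\xi_i\Bigr\|\leq\eta\Bigr\}
    \leq\bP\Bigl\{\Bigl\|\sum_{i\leq n}\xi_i\Bigr\|>\eta\Bigr\}.
  \]
  The second is the \emph{resampling principle}. A $\bK$-valued
  function of a sequence of independent variables is a limit in
  probability of functions of finitely many of them. So replacing any
  set of variables with indices above $l$ by independent copies moves
  it by a distance that tends to zero in probability as $l\to\infty$,
  uniformly in the set.
\end{remark}

In the next three lemmas, Assumption~\ref{assumption:metric} holds and
$\mu_t\to\delta_\neutral$ as $t\downarrow0$. With the maps
$\Phi_t:\bL\to\bK$ from Proposition~\ref{prop:no-haar}, put
$X_I:=\Phi_{|I|}(Z_I)$. The first lemma turns perturbations of $Z$ into
elements of $\bK$ without using subtraction.

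\begin{lemma}
  \label{lemma:shift}
  Let $\zeta$ be a random element of $\bL$, independent of $Z$, such
  that the law of $\zeta+Z_t$ is absolutely continuous with respect to
  $\gamma_t$ for all $t$. Then there is a measurable $j:\bL\to\bK$ such
  that
  \[
    \Phi_t(\zeta+Z_t)=j(\zeta)+X_t\quad\text{a.s.},\qquad t\in\bD.
  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:additive} and absolute continuity,
  \begin{equation}
    \label{eq:shift}
    \Phi_t(\zeta+Z_t)=\Phi_s(\zeta+Z_s)+X_{[s,t)}\quad\text{a.s.},
    \qquad s<t.
  \end{equation}
  By \eqref{eq:triangle}, $\Phi_s(\zeta+Z_s)$ is Cauchy in probability
  as $s\downarrow0$. Its limit depends only on $\zeta$ and on $Z$ over
  an arbitrarily short initial interval. By the zero-one law, applied
  conditionally on $\zeta$, the limit has the form $j(\zeta)$. Now let
  $s\downarrow0$ in \eqref{eq:shift}, using
  $d(X_{[s,t)},X_t)\leq\|X_s\|$.
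\end{proof}

\begin{lemma}
  \label{lemma:gauss}
  There are continuous homomorphisms $g_k:\bR\to\bK^\times$ such that
  $G_t:=\sum_kg_k(W^k_t)$ converges almost surely and
  \[
    X_t=G_t+Y_t,\qquad Y_t=\Psi_t(N_t),
  \]
  where the maps $\Psi_t$ satisfy \eqref{eq:additive} and
  $Y_t\to\neutral$ in probability as $t\downarrow0$. Moreover, for
  Borel $C\subseteq\bK$,
  \begin{equation}
    \label{eq:overlap}
    (g_k(r)+C)\cap C\neq\emptyset
    \quad\text{if }\mu_t(C)\geq\tfrac34\text{ and }r^2\leq t.
  \end{equation}
\end{lemma}
\begin{proof}
  For finitely supported $h\in\bR^\bN$, Lemma~\ref{lemma:shift} with
  $\zeta=(h,0)$ gives $g(h)\in\bK$ such that
  \begin{equation}
    \label{eq:cm}
    \Phi_t(W_t+h,N_t)=g(h)+X_t\quad\text{a.s.}
  \end{equation}
  Applying this twice yields $g(h+h')+X_t=g(h)+g(h')+X_t$. Letting
  $t\downarrow0$ shows that $g$ is additive, and similarly that
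  $g(0)=\neutral$. Let $g_k$ be the restriction of $g$ to the $k$th
  axis. If $r^2\leq t$, the laws of $W_t^k$ and $W_t^k+r$ are at total
  variation distance less than $1/2$. If also $\mu_t(C)\geq3/4$, then
  $X_t$ and $g_k(r)+X_t$ both lie in $C$ with positive probability.
  This is \eqref{eq:overlap}. Taking for $C$ a small ball around
  $\neutral$ shows that $g_k$ is continuous.

  Put $g_{l,n}(w):=\sum_{l<k\leq n}g_k(w_k)$, and let $W'$ be an
  independent copy of $W_t$. By \eqref{eq:cm} and Fubini's theorem,
  replacing the coordinates $l+1,\dots,n$ of $W_t$ by those of $W'$
  changes $X_t$ into
  \begin{equation}
    \label{eq:resampled}
    X_t+g_{l,n}(W'-W_t).
  \end{equation}
  Fix $s\in\bD$ and let $t:=s/p$, where $p\geq2$ is a power of two.
  Take independent copies $W^{(1)},\dots,W^{(p)}$ of $W_t$, and put
  $y_i:=g_{l,n}(W^{(i)}-W_t)$. Then $y:=\sum_i(-1)^iy_i$ has the law of
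  $g_{l,n}(W_s)$. Since $\bK^\times$ acts by isometries,
  \[
    \|y\|\leq d(X_t+y,X_t)+2\|X_t\|
    \leq\sum_{i=1}^pd(X_t+y_i,X_t)+2\|X_t\|.
  \]
  By the resampling principle, the sum on the right tends to zero in
  probability as $l,n\to\infty$. The term $\|X_t\|$ is small in
  probability when $p$ is large. Hence the series $G_s$ converges in
  probability in $\bK^\times$, and almost surely by Ottaviani's
  inequality. Since \eqref{eq:resampled} has law $\mu_t$,
  \eqref{eq:triangle} also gives
  $\bP\{\|G_{2t}\|>2\eta\}\leq2\bP\{\|X_t\|>\eta\}$, so that
  $G_t\to\neutral$ in probability.

  Put $Y_t:=X_t-G_t$. By \eqref{eq:resampled}, resampling finitely many
  coordinates of $W_t$ does not change $Y_t$. By the zero-one law,
  $Y_t$ is a function of $N_t$. Its remaining properties are inherited
  from $X_t$ and $G_t$.
\end{proof}

\begin{lemma}
  \label{lemma:poisson}
  There is a measurable $j:E\to\bK$, with $m\{\|j\|>\eta\}<\infty$ for
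  all $\eta>0$, that has the following property. If $N_t=N'+N''$, where
  $N'$ and $N''$ are independent Poisson processes and $N'$ has finite
  intensity, then
  \begin{equation}
    \label{eq:removal}
    Y_t=\sum_{y\in N'}j(y)+\Psi_t(N'')\quad\text{a.s.}
  \end{equation}
\end{lemma}
\begin{proof}
  Assume that $m\neq0$. If $y$ is an independent point with density $f$
  with respect to $m$, then by Mecke's formula the law of
  $N_t+\delta_y$ has density $t^{-1}\int f\,dN_t$ with respect to that
  of $N_t$. Taking $f>0$ and applying Lemma~\ref{lemma:shift} to the
  maps $\Psi_t$, we obtain $j$ such that
  $\Psi_t(N_t+\delta_y)=j(y)+Y_t$ almost surely, for $m$-almost all
  $y$. For each $l\geq0$, the law of $N_t$ given that $N'$ has $l$
  points is absolutely continuous with respect to its unconditional
  law. So the points of $N'$, which are i.i.d.\ given their number, can
  be added to $N''$ one at a time. This proves \eqref{eq:removal}.

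  Choose $t$ with $\bP\{\|Y_t\|\leq\eta/2\}\geq3/4$. Let
  $F\subseteq\{\|j\|>\eta\}$ have finite positive measure, and take
  $f=\one_F/m(F)$. By \eqref{eq:triangle}, $Y_t$ and $j(y)+Y_t$ cannot
  both lie within $\eta/2$ of $\neutral$. So the total variation
  distance between the laws of $N_t$ and $N_t+\delta_y$ is at least
  $1/2$. This distance equals
  \[
    \tfrac12\,\bE\Bigl|\frac{N_t(F)}{tm(F)}-1\Bigr|
    \leq\frac1{2\sqrt{tm(F)}},
  \]
  and hence $m(F)\leq1/t$.
\end{proof}

\begin{definition}
  A random element of $\bK$ is \emph{Gaussian} if it is the sum of an
  almost surely convergent series $\sum_kg_k(\zeta_k)$, where the
  $g_k:\bR\to\bK^\times$ are continuous homomorphisms and the $\zeta_k$
  are independent standard normal variables. It is \emph{compound
  Poisson} with finite intensity $\rho$ if it is the sum of the points
  of a Poisson process with intensity $\rho$.
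\end{definition}

\begin{theorem}
  \label{thr:levy-ito}
  Suppose that Assumption~\ref{assumption:metric} holds, and let
  $(\mu_t)$ be a convolution semigroup with $\mu_t\to\delta_\neutral$
  as $t\downarrow0$.
  \begin{itemize}
  \item[i)] There is a unique measure $\nu$ on
    $\bK\setminus\{\neutral\}$, finite outside each neighbourhood of
    $\neutral$, such that
    \begin{equation}
      \label{eq:levy-measure}
      \lim_{n\to\infty}2^n\int f\,d\mu_{t2^{-n}}=t\int f\,d\nu,
      \qquad t\in\bD,
    \end{equation}
    for all bounded continuous $f$ that vanish near $\neutral$.
  \item[ii)] Let $t\in\bD$ and write $\nu=\sum_{l\in\bN}\nu_l$ in any
    way as a sum of finite measures. Then $\mu_t$ is the law of
    \begin{equation}
      \label{eq:levy-ito}
      G+\lim_{n\to\infty}(c_n+S_1+\dots+S_n),
    \end{equation}
    where $G$ is Gaussian, $S_l$ is compound Poisson with intensity
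    $t\nu_l$, these elements are independent, the $c_n\in\bK$ are
    deterministic, and the limit exists in probability.
  \end{itemize}
\end{theorem}
\begin{proof}
  Let $\nu$ be the push-forward of $m$ by the map $j$ of
  Lemma~\ref{lemma:poisson}, restricted to $\bK\setminus\{\neutral\}$.
  Deleting from $N$ an independent part of finite intensity amounts to
  conditioning on an event of positive probability, and so preserves
  almost sure identities. We use this without further mention.

  \textsl{Part (ii).} Label the points of $N$ independently. A point
  $y$ with $j(y)\neq\neutral$ receives the label $l$ with probability
  $(d\nu_l/d\nu)(j(y))$, and any other point receives the least $l$
  with $y\in E_l$. This splits $N_t$ into independent Poisson processes
  $N_t^{(l)}$ of finite intensity. The sum $S_l$ of $j$ over
  $N_t^{(l)}$ is compound Poisson with intensity $t\nu_l$. By
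  \eqref{eq:removal},
  \begin{equation}
    \label{eq:remainder}
    Y_t=S_1+\dots+S_n+Y_t^{(n)},\qquad
    Y_t^{(n)}:=\Psi_t\Bigl(\sum_{l>n}N_t^{(l)}\Bigr).
  \end{equation}
  By the resampling principle,
  \[
    \int\bE\bigl[d(Y_t,c+S_1+\dots+S_n)\wedge1\bigr]\,
    \bP\{Y_t^{(n)}\in dc\}\to0.
  \]
  Choose $c_n$ at which the integrand does not exceed the integral.
  Then $c_n+S_1+\dots+S_n\to Y_t$ in probability, and (ii) holds with
  $G=G_t$. The law of $Y_t^{(n)}$ is absolutely continuous with respect
  to that of $Y_t$, so $c_n$ can be taken from any Borel set that
  almost surely contains $Y_t$.

  \textsl{Part (i).} Uniqueness is clear. We treat $t=1$; for other
  $t$, dilate all cells by $t$. Let $f$ vanish on
  $\{\|x\|\leq4\eta\}$, and put $F:=\{\|j\|>\eta\}$. Let $R_I$ be $X_I$
  computed after deleting the points of $N$ with marks in $F$. Then $R$
  has stationary independent increments and $R_s\to\neutral$ in
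  probability. By \eqref{eq:removal},
  \[
    \bE f(X_s)=e^{-sm(F)}\Bigl(\bE f(R_s)
    +s\int_F\bE f(j(y)+R_s)\,m(dy)\Bigr)+O(s^2).
  \]
  It therefore suffices to show that $2^np_n\to0$, where
  $p_n:=\bP\{\|R_{2^{-n}}\|>4\eta\}$. Put
  \[
    D_s:=\limsup_{n\to\infty}\,
    \max\{\|R_J\|:J\subseteq[0,s)\text{ is a cell of level }n\}.
  \]
  Define $D_s^{(l)}$ in the same way after also deleting the first $l$
  terms of the Gaussian series and the points with marks in $E_l$. For
  large $n$, each cell contains at most one of these additional points,
  whose contribution has norm at most $\eta$, and the deleted Gaussian
  terms are uniformly small. Hence $D_s\leq D_s^{(l)}+\eta$ and
  $D_s^{(l)}\leq D_s+\eta$ for every $l$. By the zero-one law,
  $\limsup_lD_s^{(l)}$ is almost surely a constant $c$, and so
  $c-\eta\leq D_s\leq c+\eta$.

  For small $s$, Ottaviani's inequality and \eqref{eq:triangle} give
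  $\bP\{D_s\leq\eta\}>0$. Then $c\leq2\eta$, and $D_s\leq3\eta$ almost
  surely. By stationarity, $D_1\leq3\eta$ almost surely. Thus
  $(1-p_n)^{2^n}\to1$, as required.
\end{proof}

We call $\nu$ the \emph{L\'evy measure} of $(\mu_t)$. On a group, a
convolution semigroup need not be given in advance. Recall that $\mu$
has \emph{no idempotent factor} if $\delta_\neutral$ is its only
convolution factor $\lambda$ with $\lambda*\lambda=\lambda$.

\begin{theorem}
  \label{thr:groups}
  Let $\mu$ be a probability measure with no idempotent factor on an
  abelian Polish group $\bK$. The following are equivalent.
  \begin{itemize}
  \item[i)] $\mu$ is the weak limit of measures
    $\delta_{x_n}*\lambda_{n1}*\dots*\lambda_{nk_n}$, where
    $\lambda_{ni}\to\delta_\neutral$ uniformly in $i$.
  \item[ii)] For every $n$, $\mu$ is a translate of an $n$th
    convolution power.
  \item[iii)] $\mu$ is the law of an element of the form
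    \eqref{eq:levy-ito}, with independent Gaussian $G$ and compound
    Poisson $S_l$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Take a complete invariant metric $d\leq1$. Let $\cD$ be the semigroup
  of probability measures modulo translations. Metrise it by the
  infimum $w$ of the Wasserstein distances between representatives, and
  put $|\lambda|:=w(\lambda,\delta_\neutral)=\inf_x\int d(x,y)\,\lambda(dy)$.
  Then
  \[
    w(\lambda*\kappa,\lambda)\leq|\kappa|\leq|\lambda*\kappa|.
  \]
  The shift compactness theorem \cite[Sec.~III.2]{par} says that the
  factors of the members of a compact subset of $\cD$ form a compact
  set. We need the following consequence, of a kind familiar from
  \cite{par,rs}.
  \begin{itemize}
  \item[($*$)] If $\mu_n\to\mu$ in $\cD$ and $\eta>0$, then there is
    $p$ such that no $\mu_n$ with $n\geq p$ has a factor
    $\kappa_1*\dots*\kappa_p$ with all $|\kappa_i|\geq\eta$.
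  \end{itemize}
  Indeed, otherwise the empirical distributions of such $p$-tuples have
  a limit point as $p\to\infty$. If $\lambda$ is in its support, then
  $|\lambda|\geq\eta$ and all powers of $\lambda$ are factors of $\mu$.
  The closure of the set of these powers is a compact semigroup, so it
  contains an idempotent class $\kappa$, and $|\kappa|\geq\eta$. For a
  representative, $\kappa*\kappa=\kappa*\delta_x$, and
  $\kappa*\delta_{-x}$ is a nontrivial idempotent factor of $\mu$.

  \textsl{(iii) $\Longrightarrow$ (ii).} Truncating both series shows
  that $\mu$ is a limit in $\cD$ of $n$th powers. The roots have a
  limit point by shift compactness.

  \textsl{(ii) $\Longrightarrow$ (i).} If $\mu=\rho_n^{*n}$ in $\cD$,
  then $|\rho_n|\to0$ by ($*$).

  \textsl{(i) $\Longrightarrow$ (iii).} We first find a square root of
  $\mu$ by halving the array at random. Choose $0<\tau_n\to0$ with
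  $|\lambda_{ni}|\leq\tau_n$. For $A\subseteq\{1,\dots,k_n\}$, let
  $\lambda_A\in\cD$ be the product of the $\lambda_{ni}$ with $i\in A$.
  Let $f:\cD\to[0,1]$ be $1$-Lipschitz and put $F(A):=f(\lambda_A)$.
  Changing one index changes $F$ by at most $\tau_n$.

  Let $A$ be uniformly distributed, and let $A'$ have probabilities
  proportional to $1+F$. (A similar tilting is used to bias Boolean
  functions in \cite{acmps}.) Given $A'\cap\{1,\dots,i-1\}$, the
  probability that $i\in A'$ is $(1+F_+)/(2+F_++F_-)$, where $F_\pm$
  are averages of $F$ with $|F_+-F_-|\leq\tau_n$. It is thus within
  $\tau_n$ of $1/2$. Generating both sets sequentially from the same
  independent uniform variables $V_i$ on $[0,1]$, we obtain
  \[
    A\triangle A'\subseteq B:=\{i:|V_i-\tfrac12|\leq\tau_n\}.
  \]
  The set $B$ is one of $\lfloor1/(2\tau_n)\rfloor$ disjoint
  identically distributed sets, so $\bE|\lambda_B|\to0$ by ($*$).
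  Therefore
  \[
    \frac{\operatorname{Var}F(A)}{1+\bE F(A)}
    =\bE F(A')-\bE F(A)\leq2\,\bE|\lambda_B|\to0.
  \]
  This holds for every $f$, and all $\lambda_A$ lie in a compact set.
  So, along a subsequence, $\lambda_A$ converges in probability to a
  deterministic $\lambda\in\cD$. The complement of $A$ has the same law
  as $A$, whence $\mu=\lambda*\lambda$ in $\cD$. Moreover, $\lambda$
  satisfies (i) and has no idempotent factor. Iteration gives measures
  $\rho_n$ and points $z_n$ with $\rho_0=\mu$ and
  $\rho_{n+1}^{*2}=\rho_n*\delta_{z_n}$.

  Next we absorb the translations into a larger group. Let $\tilde\bK$
  be the union of copies $\bK_n$, $n\geq0$, of $\bK\times\bZ$, with
  $\bK_n$ embedded in $\bK_{n+1}$ by $(x,k)\mapsto(x+kz_n,2k)$. The
  formula $h(x,k):=k2^{-n}$ on $\bK_n$ defines a homomorphism
  $h:\tilde\bK\to\bR$ with kernel $\bK$. The measures
  $\rho_n\otimes\delta_1$ on $\bK_n$ are the members
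  $\tilde\mu_{2^{-n}}$ of a convolution semigroup. Let $\xi_t$ have law
  $\tilde\mu_t$, put $\xi_0:=\neutral$, and define
  \[
    \|y\|_*=\|-y\|_*:=t+\bE\|\xi_t-y\|\qquad\text{if }h(y)=t\geq0.
  \]
  If $h(y)=s$, $h(y')=t$ and $\xi_{s+t}=\xi_s+\xi'_t$, then each of
  $\xi_s-y$, $\xi_t'-y'$ and $\xi_{s+t}-y-y'$ is a sum or difference of
  the other two. Hence $\|\cdot\|_*$ is a group norm, and it extends
  $\|\cdot\|$. By ($*$), for an independent copy $\xi_t'$,
  \[
    \bE\|\xi_t\|_*=t+\bE\|\xi'_t-\xi_t\|\to0
    \qquad\text{as }t\downarrow0.
  \]
  In particular, $h^{-1}(t)$ contains elements of small norm when $t$
  is a small dyadic number. It follows that the continuous extension of
  $h$ to the completion of $\tilde\bK$ still has kernel $\bK$.

  Apply Theorem~\ref{thr:levy-ito} to $\tilde\mu_1$ in this completion.
  As $h(\xi_1)=1$, each independent summand of $\xi_1$ has a constant
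  value of $h$. So the $g_k$ take values in $\bK$ and $\nu$ is carried
  by $\bK$. Then $h(Y_1)=1$, and we can choose $h(c_n)=1$. Subtracting
  $(\neutral,1)\in\bK_0$ from each $c_n$ gives (iii).
\end{proof}

\begin{remark}
  For an arbitrary $\mu$, the group $\bH:=\{x:\mu*\delta_x=\mu\}$ is
  compact. Idempotent measures are Haar measures of compact subgroups
  \cite[Sec.~III.3]{par}, so the push-forward of $\mu$ to $\bK/\bH$ has
  no idempotent factor. It determines $\mu$, and it inherits (i) or
  (ii) from $\mu$. Thus Theorem~\ref{thr:groups} describes every limit
  of a null array up to its Haar factor.
\end{remark}

\section{Strictly stable random elements on convex cones}
\label{sec:stable}

\begin{definition}
  Following \cite{dmz,em}, a \emph{convex cone} is an abelian semigroup
  with neutral element on which the multiplicative group $(0,\infty)$
  acts by automorphisms $x\mapsto ax$. For $\alpha>0$, a random element
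  $\xi$ is \emph{strictly $\alpha$-stable} if the laws $\mu_t$ of
  $t^{1/\alpha}\xi$ satisfy $\mu_s*\mu_t=\mu_{s+t}$ for all $s,t>0$.
\end{definition}

\begin{assumption}
  \label{assumption:cone}
  The convex cone $\bK$ satisfies Assumption~\ref{assumption:metric},
  the map $(a,x)\mapsto ax$ is continuous, and $ax\to\neutral$ as
  $a\downarrow0$ for each $x$.
\end{assumption}

Such a cone is called \emph{normed} if $\|ax\|=a\|x\|$ for all $a$ and
$x$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate
Poisson process on $\bR_+$, and put
$\theta_\alpha(da):=\alpha a^{-\alpha-1}\,da$.

We use the polar decomposition of Evans and Molchanov
\cite[Sec.~2]{em}, which reads as follows. Let $\nu\neq0$ be a measure
on a space with a measurable scaling, and suppose that
$\nu(aB)=a^{-\alpha}\nu(B)$ for all $a$ and $B$. If there are countably
many sets of finite measure, each closed under scaling by $a\geq1$,
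whose dilates cover the space, then $\nu$ is the push-forward of
$\pi\otimes\theta_\alpha$ by $(x,a)\mapsto ax$ for some probability
measure $\pi$.

\begin{theorem}
  \label{thr:lepage}
  Suppose that Assumption~\ref{assumption:cone} holds and that $\xi$ is
  strictly $\alpha$-stable. Then
  \begin{equation}
    \label{eq:lepage}
    \xi\eqd G+\lim_{n\to\infty}
    \Bigl(c_n+\sum_{\Gamma_i\leq n}\Gamma_i^{-1/\alpha}\eps_i\Bigr),
  \end{equation}
  where $G$ is Gaussian, the $\eps_i$ are i.i.d.\ in $\bK$, the three
  objects $G$, $(\eps_i)$, $(\Gamma_i)$ are independent, the
  $c_n\in\bK$ are deterministic, and the limit exists in probability.
  Moreover, the following hold.
  \begin{itemize}
  \item[i)] If $\bK$ is a group and $\xi\eqd-\xi$, one can take
    symmetric $\eps_i$ and $c_n=\neutral$.
  \item[ii)] If $\bK$ is normed and $\alpha<2$, or if $\bK$ is a
    topological vector space with its usual scaling and $\alpha\neq2$,
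    one can take $G=\neutral$.
  \item[iii)] If $\bK$ is normed and $\alpha<1$, then
    $\xi\eqd\sum_i\Gamma_i^{-1/\alpha}\eps_i$, and the series converges
    absolutely almost surely. In this case the strictly $\alpha$-stable
    laws correspond bijectively to the finite measures on
    $\{x:\|x\|=1\}$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Theorem~\ref{thr:levy-ito} applies to $(\mu_t)$. The measure
  $\mu_{t2^{-n}}$ is the push-forward of $\mu_{2^{-n}}$ by
  $x\mapsto t^{1/\alpha}x$, so \eqref{eq:levy-measure} gives
  \[
    \int f(t^{1/\alpha}x)\,\nu(dx)=t\int f\,d\nu
  \]
  for $t\in\bD$. By dominated convergence this holds for all $t>0$.
  Hence $\nu(aB)=a^{-\alpha}\nu(B)$.

  If $\nu=0$, take $\eps_i=\neutral$. Otherwise choose a strictly
  positive $\nu$-integrable function $f$ on $\bK\setminus\{\neutral\}$
  and put $\varphi(x):=\int_0^1f(ax)\,a^{-1}da$. Then $\varphi>0$, the
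  function $a\mapsto\varphi(ax)$ is nondecreasing, and
  $\int\varphi\,d\nu=\alpha^{-1}\int f\,d\nu<\infty$. So the polar
  decomposition applies with the sets $\{\varphi>1/k\}$, $k\in\bN$. If
  the $\eps_i$ have law $\pi$, then $\{\Gamma_i^{-1/\alpha}\eps_i\}$ is
  a Poisson process with intensity $\nu$. Let $\nu_l$ be the intensity
  of its part with $l-1<\Gamma_i\leq l$. Then \eqref{eq:levy-ito}
  becomes \eqref{eq:lepage}.

  \textsl{Part (i).} By \eqref{eq:levy-measure}, $\nu$ is symmetric. We
  may therefore symmetrise $\pi$, which makes each $\nu_l$ symmetric.
  Now $\xi$ is distributed as the difference of two independent copies
  of \eqref{eq:levy-ito} with $t=1/2$. In this difference the constants
  cancel, the Gaussian terms combine to a Gaussian element, and the
  $l$th Poisson terms combine to a compound Poisson element with
  intensity $\nu_l$.

  \textsl{Part (ii).} Take a compact $C$ with $\mu_1(C)\geq3/4$ and
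  apply \eqref{eq:overlap} to $t^{1/\alpha}C$. In a normed cone this
  gives $\|g_k(r)\|\leq ct^{1/\alpha}$ for $r^2\leq t$ and a constant
  $c$. If $\alpha<2$ and $|r|\leq1$, then
  \[
    \|g_k(r)\|\leq2^n\|g_k(2^{-n}r)\|\leq c\,2^{n(1-2/\alpha)}\to0.
  \]
  In a topological vector space $g_k(r)=rx_k$, and we obtain
  $t^{1/2-1/\alpha}x_k\in C-C$ for all $t\in\bD$. The set $C-C$ is
  bounded, so $x_k=0$ unless $\alpha=2$.

  \textsl{Part (iii).} Here $\nu\{\|x\|>r\}$ is proportional to
  $r^{-\alpha}$, so $\int(\|x\|\wedge1)\,d\nu<\infty$. Thus
  $\Sigma_t:=\sum_{y\in N_t}j(y)$ converges absolutely, and
  $\Sigma_t\eqd t^{1/\alpha}\Sigma_1$. In \eqref{eq:remainder} we have
  $Y_t^{(n)}=S_{n+1}+Y_t^{(n+1)}$. So $Y_t^{(n)}$ converges almost
  surely, and its limit is a constant $b_t$ by the zero-one law.
  Passing to the limit gives $b_{s+t}=b_s+b_t$ and, in view of (ii),
  $X_t=\Sigma_t+b_t$. Since $\|b_t\|\leq\|X_t\|+\|\Sigma_t\|$, there is
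  a constant $c$ with $\|b_t\|\leq ct^{1/\alpha}$. Then
  $\|b_1\|\leq c\,2^{n(1-1/\alpha)}$ for all $n$, and $b_1=\neutral$.

  Hence $\nu$ determines the law of $\xi$. By homogeneity, $\nu$ is the
  push-forward of $\sigma\otimes\theta_\alpha$ for a unique finite
  measure $\sigma$ on the unit sphere. Conversely, for any such
  $\sigma$ the Poisson sum converges absolutely and is strictly
  $\alpha$-stable, as observed in \cite{dmz}. Markov's inequality,
  applied to the sum of the norms of the small points, shows that the
  measure in \eqref{eq:levy-measure} is the intensity of that Poisson
  process. So different $\sigma$ give different laws.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
  Let $\bK$ consist of the nonempty compact subsets of a separable
  Banach space, with Minkowski addition, the usual scaling and the
  Hausdorff metric. This is a normed cone that satisfies
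  Assumption~\ref{assumption:cone}. Semicharacters do not separate its
  points, even on the line. Indeed, $x=[0,3]$ and $y=[0,1]\cup[2,3]$
  satisfy $x+x=x+y=y+y$, so $(\chi(x)-\chi(y))^2=0$ for every
  multiplicative $\chi$.

  The invertible elements are the singletons. By
  Theorem~\ref{thr:levy-ito}, each member of a continuous convolution
  semigroup is thus the law of a centred Poisson sum of compact sets
  translated by an independent Gaussian vector. For $\alpha<1$, the
  strictly $\alpha$-stable random compact sets are exactly the
  absolutely convergent Minkowski series
  $\sum_i\Gamma_i^{-1/\alpha}\eps_i$. The convex case was treated by
  Gin\'e and Hahn \cite{gh} by means of support functions.
\end{example}

\begin{example}
  Let $\bK$ be any separable complete metric linear space. This
  includes $L^p[0,1]$ for $0\leq p<1$, which has no nontrivial
  measurable character. There are no nontrivial compact subgroups, and
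  hence no idempotent factors. So Theorem~\ref{thr:groups} describes
  all infinitely divisible laws and all limits of null arrays on $\bK$.
  By Theorem~\ref{thr:lepage}, every symmetric strictly $\alpha$-stable
  law with $\alpha<2$ is the law of a LePage series with symmetric
  terms.
\end{example}

\begin{example}
  Let $\bK$ be the space of isometry classes of compact metric spaces
  with the Gromov--Hausdorff distance. Fix $p\in[1,\infty]$, add two
  spaces by forming their $\ell^p$ product, and let scalars multiply
  the metric. Taking the product of a correspondence with an identity
  does not increase its distortion, so $\bK$ is a normed cone that
  satisfies Assumption~\ref{assumption:cone}. Only the one-point space
  is invertible. Hence Theorems~\ref{thr:levy-ito} and \ref{thr:lepage}
  hold with $G=\neutral$. Metric measure spaces with the $\ell^1$
  product were studied in \cite{em17} using semicharacters.
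\end{example}

\begin{example}
  The compact group in Theorem~\ref{thr:main} cannot be omitted. Let
  $\mu_t=\omega_\bT$ for all $t$, and suppose that this is an image of
  $(\gamma_t)$. Then $X_1=X_sX_{[s,1)}$ is independent of the
  increments of $Z$ on $[s,1)$ for every $s$. It is therefore
  independent of $Z_1$, although it is a nonconstant function of $Z_1$.

  Nor can completeness be omitted from Theorems~\ref{thr:levy-ito} and
  \ref{thr:lepage}. Let $\bK=\{0\}\cup(0,\infty)^2$ with the Euclidean
  metric, and let $\xi$ have independent positive strictly
  $\alpha$-stable coordinates, where $\alpha<1$. The L\'evy measure of
  $\xi$ in $\bR^2$ is carried by the coordinate axes, so
  \eqref{eq:lepage} cannot hold with $\eps_i\in\bK$. In the generality
  of Theorem~\ref{thr:main}, the Poisson points must therefore be
  allowed to lie outside the semigroup.
\end{example}

\begin{thebibliography}{99}

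\bibitem{aw} H.~Araki and E.~J. Woods, Complete Boolean algebras of
  type I factors, \emph{Publ. RIMS Kyoto Univ. Ser. A} \textbf{2}
  (1966), 157--242.

\bibitem{ag} A.~Araujo and E.~Gin\'e, \emph{The Central Limit Theorem
  for Real and Banach Valued Random Variables}, Wiley, New York, 1980.

\bibitem{arv} W.~Arveson, Continuous analogues of Fock space,
  \emph{Mem. Amer. Math. Soc.} \textbf{80} (1989), no.~409.

\bibitem{acmps} P.~Austrin, K.-M. Chung, M.~Mahmoody, R.~Pass and
  K.~Seth, On the impossibility of cryptography with tamperable
  randomness, in \emph{Advances in Cryptology -- CRYPTO 2014},
  Springer, 2014.

\bibitem{ban} S.~Banach, \"Uber homogene Polynome in $(L^2)$,
  \emph{Studia Math.} \textbf{7} (1938), 36--44.

\bibitem{bcr} C.~Berg, J.~P.~R. Christensen and P.~Ressel,
  \emph{Harmonic Analysis on Semigroups}, Springer, New York, 1984.

\bibitem{bi} T.~Byczkowski and T.~Inglot, Gaussian random series on
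  metric vector spaces, \emph{Math. Z.} \textbf{196} (1987), 39--50.

\bibitem{dmz} Yu.~Davydov, I.~Molchanov and S.~Zuyev, Strictly stable
  distributions on convex cones, \emph{Electron. J. Probab.}
  \textbf{13} (2008), 259--321.

\bibitem{din} S.~Dineen, \emph{Complex Analysis on Infinite Dimensional
  Spaces}, Springer, London, 1999.

\bibitem{em17} S.~N. Evans and I.~Molchanov, The semigroup of metric
  measure spaces and its infinitely divisible probability measures,
  \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 1797--1834.

\bibitem{em} S.~N. Evans and I.~Molchanov, Polar decomposition of
  scale-homogeneous measures with application to L\'evy measures of
  strictly stable laws, \emph{J. Theoret. Probab.} \textbf{31} (2018),
  no.~3; arXiv:1509.09261.

\bibitem{fel} J.~Feldman, Decomposable processes and continuous
  products of probability spaces, \emph{J. Funct. Anal.} \textbf{8}
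  (1971), 1--51.

\bibitem{gh} E.~Gin\'e and M.~G. Hahn, Characterization and domains of
  attraction of $p$-stable random compact sets, \emph{Ann. Probab.}
  \textbf{13} (1985), 447--468.

\bibitem{hm} A.~W. Harrow and A.~Montanaro, Testing product states,
  quantum Merlin--Arthur games and tensor optimization, \emph{J. ACM}
  \textbf{60} (2013), Art.~3.

\bibitem{klee} V.~L. Klee, Invariant metrics in groups (solution of a
  problem of Banach), \emph{Proc. Amer. Math. Soc.} \textbf{3} (1952),
  484--487.

\bibitem{lwz} R.~LePage, M.~Woodroofe and J.~Zinn, Convergence to a
  stable distribution via order statistics, \emph{Ann. Probab.}
  \textbf{9} (1981), 624--632.

\bibitem{par} K.~R. Parthasarathy, \emph{Probability Measures on Metric
  Spaces}, Academic Press, New York, 1967.

\bibitem{prv} K.~R. Parthasarathy, R.~Ranga Rao and S.~R.~S. Varadhan,
  Probability distributions on locally compact abelian groups,
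  \emph{Illinois J. Math.} \textbf{7} (1963), 337--369.

\bibitem{ros} J.~Rosi\'nski, Representations and isomorphism identities
  for infinitely divisible processes, \emph{Ann. Probab.} \textbf{46}
  (2018), 3229--3274.

\bibitem{ruz} I.~Z. Ruzsa, Infinite divisibility II, \emph{J. Theoret.
  Probab.} \textbf{1} (1988), 327--339.

\bibitem{rs} I.~Z. Ruzsa and G.~J. Sz\'ekely, \emph{Algebraic
  Probability Theory}, Wiley, Chichester, 1988.

\bibitem{sw} M.~Soleimanifar and J.~Wright, Testing matrix product
  states, in \emph{Proceedings of the 2022 ACM--SIAM Symposium on
  Discrete Algorithms}, SIAM, 2022; arXiv:2201.01824.

\bibitem{ts98} B.~Tsirelson, Unitary Brownian motions are linearizable,
  preprint, 1998; arXiv:math/9806112.

\bibitem{ts04} B.~Tsirelson, Nonclassical stochastic flows and
  continuous products, \emph{Probab. Surv.} \textbf{1} (2004),
  173--298.

\end{thebibliography}

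\end{document}
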